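\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\CH}{\mathcal{C}H}
\newcommand{\CZ}{\mathcal{C}Z}
\newcommand{\LH}{\mathcal{L}H}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Quasilinear Schr\"odinger equations with optimal decay]{Quasilinear Schr\"odinger Equations with Optimal Decay of the Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spatial decay needed in the small data local theory of quasilinear Schr\"odinger equations with quadratic interactions. We prove well-posedness for data which are summable along curves of bounded total curvature, and we show that this condition cannot be weakened. In particular, summability along straight lines, which is enough for semilinear equations, does not guarantee that a solution exists.
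\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the quasilinear Schr\"odinger equation
\begin{equation}\label{E1}
\begin{cases}
iu_t+\p_j\big(g^{jk}(u)\p_k u\big)=F(u,\nabla u), & t\in\R,\ x\in\R^d,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
and for its non-divergence version
\begin{equation}\label{E2}
iu_t+g^{jk}(u,\nabla u)\p_j\p_k u=F(u,\nabla u).
\end{equation}
Here $d\ge2$ and $u$ takes values in $\C^m$. The functions $g$ and $F$ are smooth in the real sense, and $F$ vanishes to second order at the origin. The matrix $g$ is real and symmetric, and $G=g(0)$ is invertible, of any signature.

Regularity of the data is not enough to solve these equations. Mizohata \cite{Mi} showed that the linear equation $iv_t+\Delta v=b(x)\cdot\nabla v$ can be well-posed in $L^2$ only if
\begin{equation}\label{miz}
\sup_\gamma\Big|\Re\int_\gamma b\cdot dx\Big|<\infty,
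\end{equation}
the supremum being over all line segments. Ichinose \cite{Ic} obtained the corresponding condition along the rays of a variable metric. With quadratic interactions the linearized equation has a coefficient $b$ of the size of $u$, and an $H^s$ function need not be integrable along rays. Some decay must therefore be imposed.

Kenig, Ponce, Rolvung and Vega \cite{KPV,KPRV} used polynomial weights of high order; see also \cite{SZ}. The weakest decay assumption known to us is due to Marzuola, Metcalfe and Tataru. In their space $\ell^1H^s$, the $L^2$ norms of the part of $u_0$ at frequency $\la$ are summed over all the cubes in a grid of side $\la$.

\begin{theorem}[\cite{MMT1}]\label{Tmmt}
For small data in $\ell^1H^s$, the equation \eqref{E1} is well-posed on the time interval $[0,1]$ if $s>\frac d2+2$, and so is \eqref{E2} if $s>\frac d2+3$.
\end{theorem}

Large nontrapping data in the same spaces were treated in \cite{MMT3} and, for indefinite metrics, by Pineau and Taylor \cite{PT}.

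The space $\ell^1H^s$ asks for summability over the whole of $\R^d$, while \eqref{miz} involves one ray at a time. For semilinear equations this gap was closed by Bejenaru \cite{Be} and Bejenaru and Tataru \cite{BT}, who sum only over the cubes which meet a line. We call the resulting space $\LH^s$. It is pointed out in \cite{MMT1} that this definition depends on the rays being straight, and this is why all cubes are summed there. What the right condition is when the rays depend on the solution remained open.

Our goal is to answer this question for small data. The answer lies strictly between the two conditions above. By a \emph{path} we mean a polygonal line with finitely many edges. If the edges have unit directions $\theta_1,\dots,\theta_n$, the total curvature of the path is $\kappa(\gamma)=\sum|\theta_{i+1}-\theta_i|$. We set
\[
\Gamma=\{\gamma:\kappa(\gamma)\le1\},\qquad \|w\|_\Gamma=\sup_{\gamma\in\Gamma}\int_\gamma|w|\,d\ell .
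\]
The space $\CH^s$ is obtained from $\LH^s$ by replacing lines with paths in $\Gamma$. We prove that it can take the place of $\ell^1H^s$ in Theorem \ref{Tmmt}, and that no weaker decay will do.

The spaces and the notation used in the next statements are defined in Section \ref{Ssp}. Throughout, $s>\frac d2+2$ and we fix $\sigma$ with $\frac d2+1<\sigma<s-1$. The first ingredient is a smoothing estimate which holds for every weight with $\|w\|_\Gamma\le1$.

\begin{theorem}\label{Tlin}
Let $w$ be a temperate weight with $\|w\|_\Gamma\le1$, and let $\chi=1$ or $\chi=\chi_{\la,z_0}$. Let $\la^{-1}P_j$ be self-adjoint multipliers of scale $\la$, and let $H(t,x)$ be a real symmetric matrix such that
\begin{equation}\label{Hsmall}
\|\psi_zH(t)\|_{H^\sigma}\le\e w(z)\qquad\text{for all }t,z.
\end{equation}
Assume that $v\in W^{1,\infty}([0,T];L^2)$, $T\le1$, is localized at frequency $\la$ and solves
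\[
iv_t+G^{jk}\p_j\p_kv=P_jH^{jk}P_kv+f .
\]
If $\e$ is small enough, then $\|v\|_{X_\la}\les\|v(0)\|_\chi+\|f\|_{Y_\la}$.
\end{theorem}

Put $h=g-G$ and write \eqref{E1} as
\[
iu_t+G^{jk}\p_j\p_ku=\NN(u),\qquad \NN(u)=F(u,\nabla u)-\p_j\big(h^{jk}(u)\p_ku\big).
\]
The second ingredient brings $\NN$ to the form required in Theorem \ref{Tlin}.

\begin{theorem}\label{Tnl}
Let $u\in L^2$ have compactly supported Fourier transform, and let $W$ be a temperate weight with $W_u\le W\le1$. Then
\[
S_\la\NN(u)=P_jh^{jk}(u_{\le\la})P_ku_\la+f_\la,\qquad P_j=D_jS_{\le2\la},
\]
where, for every temperate weight $\rho$ and every integer $M\ge1$,
\[
\|f_\la\|_\rho\les_M\la\sum_\mu\min\Big(\frac\mu\la,\Big(\frac\mu\la\Big)^M\Big)\|Wu_\mu\|_\rho .
\]
\end{theorem}

These two estimates lead to the main result.

\begin{theorem}\label{Tmain}
Let $s>\frac d2+2$. There are $\e_0,C>0$ such that, if $\|u_0\|_{\CH^s}\le\e_0$, then \eqref{E1} has a solution $u\in C([0,1];\CH^s)$ with
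\[
\|u\|_{\CZ^s}\le C\|u_0\|_{\CH^s}.
\]
This is the only solution with $\|u\|_{\CZ^s}\le C\e_0$, and the map $u_0\mapsto u$ is continuous from $\CH^s$ to $\CZ^s$. Given $s'>s$, we also have $\|u\|_{L^\infty H^{s'}}\les\|u_0\|_{H^{s'}}$, provided that $\e_0$ is small depending on $s'$.

The same conclusions hold for \eqref{E2} if $s>\frac d2+3$.
\end{theorem}

Since $\ell^1H^s\subset\CH^s$, this covers the data in Theorem \ref{Tmmt} at the same regularity. The new space is much larger. It contains $\langle x\rangle^{-a}H^s$ for every $a>\frac12$, while $\ell^1H^s$ does so only for $a>\frac d2$.

For the converse we use the scalar equations
\begin{equation}\label{Ej}
iu_t+(1+\Re u)\Delta u=(\Im u)\,\p_ju,\qquad j\in\{1,\dots,d\},
\end{equation}
which are of both types \eqref{E1} and \eqref{E2}. By a \emph{local $H^s$ solution} we mean a solution in $L^\infty([0,T];H^s)$ for some $T>0$. No decay is asked of it.

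\begin{theorem}\label{Tneg}
Let $s>\frac d2+2$, and let $b\in H^\infty(\R^d)$ be a real function with
\begin{equation}\label{bad}
\sup_{\gamma\in\Gamma}\Big|\int_\gamma b\,dx_j\Big|=\infty .
\end{equation}
Then for all $f$ in a dense $G_\delta$ subset of $\ell^1H^s$, the equation \eqref{Ej} has no local $H^s$ solution with initial data $ib+f$.
\end{theorem}

Together, the two theorems characterize the admissible decay profiles.

\begin{theorem}\label{Tiff}
Let $s>\frac{3d}2+2$. Let $\omega\in L^2(\R^d)$ be positive and continuous, with $\omega(x)\les\omega(y)$ for $|x-y|\le1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\|\omega\|_\Gamma<\infty$.
\item[(ii)] For every equation \eqref{E1} there is $\e>0$ such that a local $H^s$ solution exists for all data $f_1+f_2$ with
\[
\|\psi_zf_1\|_{H^s}\le\e\,\omega(z)\ \text{ for all }z,\qquad \|f_2\|_{\ell^1H^s}\le\e .
\]
\end{enumerate}
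\end{theorem}

\begin{corollary}\label{Cline}
For every $s>\frac d2+2$ there are arbitrarily small data in $\LH^s$ for which \eqref{Ej}, with $j=1$, has no local $H^s$ solution.
\end{corollary}

Let us explain why $\Gamma$ is the right class. The curvature of a ray of $G+h$ is $O(|\nabla h|)$. Hence a metric which is small along all curves of bounded total curvature has rays of bounded total curvature. Conversely, a curve of small total curvature is turned into a ray by a perturbation which is small in $\ell^1H^s$.

In the proof of Theorem \ref{Tlin} we never follow the rays. We use a positive commutator argument, as Doi \cite{Do} does. Our multiplier is the largest integral of $w$ which a path can collect when it has to pay for turning. A supremum over curves of this kind appears in the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. The multiplier is only Lipschitz in the frequency variable, so we replace the symbolic calculus by a direct computation.

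The localization of frequency $\la$ waves on the spatial scale $\la$ is taken from \cite{Be,BT,MMT1}, and the reduction of \eqref{E2} to \eqref{E1} from \cite{MMT1}. We also use Meyer's telescoping argument \cite{Me} and Tao's frequency envelopes \cite{Ta}. The growth mechanism in Theorem \ref{Tneg} is that of \cite{Mi,Ic}. It has been used to prove non-existence for other nonlinear equations; see for instance \cite{JO}. The additional point here is that the data also bend the ray.

We end with two open problems. Theorem \ref{Tmain} is a small data result, and it would be interesting to extend it to large nontrapping data as in \cite{MMT3,PT}. We have also kept the regularity of Theorem \ref{Tmmt}, and we make no claim that it is optimal.

\section{Definition of the spaces}\label{Ssp}

We write $A\les B$ if $A\le CB$, where $C$ does not depend on the frequencies, on the points $z$, or on the functions being estimated. We put $D=-i\nabla$. The letters $\la,\mu,\nu$ denote dyadic numbers $1,2,4,\dots$, and
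\[
e(\la,\mu)=\min(\la/\mu,\mu/\la).
\]

Let $\varphi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $S_{\le\la}=\varphi(D/\la)$, $S_{\le1/2}=0$ and $S_\la=S_{\le\la}-S_{\le\la/2}$. We write $u_\la=S_\la u$ and $u_{\le\la}=S_{\le\la}u$. A function is localized at frequency $\la$ if its Fourier transform is supported in $\{\la/2\le|\xi|\le2\la\}$, or in $\{|\xi|\le2\}$ when $\la=1$.

We fix a real $\phi\in C_c^\infty(B(0,1))$ with $\|\phi\|_{L^2}=1$, and a nonnegative $\psi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Their translates by $z$ are $\phi_z$ and $\psi_z$.

A continuous function $\rho>0$ is a \emph{temperate weight} if
\[
\rho(x)\le A\langle x-y\rangle^A\rho(y)\qquad\text{for all }x,y.
\]
Products and real powers of such weights are again temperate. Implicit constants may depend on $A$, which in all our applications depends only on $d$. We put $\|f\|_\rho=\|\rho f\|_{L^2}$.

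A \emph{multiplier of scale $\la$} is an operator $p(D/\la)$ with $p$ in a fixed bounded subset of $C_c^\infty$. For every $M$, its kernel is bounded by a multiple of $K_\la(x)=\la^d\langle\la x\rangle^{-M}$. If $M$ is large, Young's inequality gives
\begin{equation}\label{young}
\|K_\la*|f|\|_\rho\les\|f\|_\rho .
\end{equation}
Thus these multipliers are uniformly bounded in every norm $\|\cdot\|_\rho$, and
\begin{equation}\label{bern}
\|\p^\alpha u_\la\|_\rho\les\la^{|\alpha|}\|u_\la\|_\rho,\qquad
\rho\,|\p^\alpha u_\la|\les\la^{|\alpha|+d/2}\|u_\la\|_\rho .
\end{equation}

We need three facts about paths.
\begin{enumerate}
\item[(P1)] For $\eta>0$, a path $\gamma$ splits into at most $1+\kappa(\gamma)/\eta$ paths of total curvature at most $\eta$. Indeed, cut at the first vertex where the accumulated curvature exceeds $\eta$, and start the count again.
\item[(P2)] If $\gamma\in\Gamma$, then $\theta_i\cdot\theta_1\ge\frac12$ for all $i$. Therefore $\int_\gamma k(\theta_1\cdot x)\,d\ell\le2\int_\R k$ for all $k\ge0$.
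\item[(P3)] The class $\Gamma$ is translation invariant, so $\|k*w\|_\Gamma\le\|k\|_{L^1}\|w\|_\Gamma$.
\end{enumerate}
Note also that a temperate weight satisfies $\sup w\les\|w\|_\Gamma$.

The local size of a function on the scale $\la$ is measured by
\[
[f]_\la(z)=\|f\|_{\chi_{\la,z}},\qquad \chi_{\la,z}(x)=\Big\langle\frac{x-z}\la\Big\rangle^{-d-1}.
\]
The weights $\chi_{\la,z}$ are uniformly temperate, and
\begin{equation}\label{chi}
|\nabla\chi_{\la,z}|\les\la^{-1}\chi_{\la,z},\qquad
\chi_{\la,z}\le\max(1,\la/\mu)^{d+1}\chi_{\mu,z}.
\end{equation}

The space of initial data is given by
\[
\|u\|_{\CH^s}^2=\sum_\la A_\la(u)^2,\qquad
A_\la(u)=\la^s\|u_\la\|_{L^2}+\la^{s-1}\big\|[u_\la]_\la\big\|_\Gamma .
\]
The quantity $\la^{-1}\int_\gamma[f]_\la$ is a smooth version of the sum of $\|f\|_{L^2(Q)}$ over the cubes $Q$ of side $\la$ which meet $\gamma$. If only segments are allowed in $\|\cdot\|_\Gamma$, we obtain $\LH^s$. For $d=2$ this is the space of \cite{Be}, with an equivalent norm. The space of \cite{MMT1} has the norm
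\[
\|u\|_{\ell^1H^s}^2=\sum_\la\la^{2s}\Big(\sum_Q\|u_\la\|_{L^2(Q)}\Big)^2,
\]
where $Q$ runs over a grid of side $\la$.

For functions on $[0,T]\times\R^d$ we set
\[
\|u\|_{\CZ^s}^2=\sum_\la A^T_\la(u)^2,\qquad
A^T_\la(u)=\la^s\sup_t\|u_\la(t)\|_{L^2}+\la^{s-1}\big\|\sup_t\,[u_\la(t)]_\la\big\|_\Gamma .
\]
Given the weights $w$ and $\chi$ of Theorem \ref{Tlin}, the dyadic norms are
\begin{align*}
\|v\|_{X_\la}&=\sup_t\|v(t)\|_\chi+\la^{1/2}\|\chi w^{1/2}v\|_{L^2_{t,x}},\\
\|f\|_{Y_\la}&=\inf_{f=f_1+f_2}\Big(\|\chi f_1\|_{L^2_{t,x}}+\la^{-1/2}\|\chi w^{-1/2}f_2\|_{L^2_{t,x}}\Big).
\end{align*}

\begin{lemma}\label{Lemb}
a) $\|u\|_{\LH^s}\le\|u\|_{\CH^s}\les\|u\|_{\ell^1H^s}$.

b) $\|u\|_{\CH^s}\les\|\langle x\rangle^au\|_{H^s}$ if $a>\frac12$.

c) If $m(z)=\|\psi_zu\|_{H^{s+d}}$, then $\|u\|_{\CH^s}\les\|m\|_{L^2}+\|m\|_\Gamma$. The same bound holds for $\LH^s$, with segments in place of $\Gamma$.

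d) If $f$ is supported in a ball of radius $O(1)$, then $\|f\|_{\ell^1H^s}\les\|f\|_{H^s}$. The space $C_c^\infty$ is dense in $\ell^1H^s$.
\end{lemma}

\begin{proof}
a) We have $[f]_\la(z)\les\sum_Q\chi_{\la,z}(x_Q)\|f\|_{L^2(Q)}$, where $x_Q$ is the center of $Q$. By (P2), $\int_\gamma\chi_{\la,z}(x_Q)\,d\ell(z)\les\la$.

b) We may assume $a\le1$. By the Cauchy--Schwarz inequality and (P2),
\[
\Big(\frac1\la\int_\gamma[f]_\la\Big)^2\les\frac1\la\int_\gamma\langle z/\la\rangle^{2a}[f]_\la(z)^2\,d\ell(z)\les\|\langle x/\la\rangle^af\|_{L^2}^2 .
\]
Take $f=u_\la$ and use the Littlewood--Paley characterization of weighted Sobolev spaces.

c) If $f$ is supported in $B(y,R)$ with $R=O(1)$, the decay of the kernel of $S_\la$ gives, for every $M$,
\begin{equation}\label{unit}
\|\langle\cdot-y\rangle^{d+1}f_\la\|_{L^2}\les\|f_\la\|_{L^2}+\la^{-M}\|f\|_{L^2}.
\end{equation}
Applying this to the terms of $u=\int\phi_y^2u\,dy$, we get $[u_\la]_\la\les\la^{-s-d}\chi_{\la,0}*m$. By (P3), $\la^{s-1}\|[u_\la]_\la\|_\Gamma\les\la^{-1}\|m\|_\Gamma$. Finally $\|u\|_{H^s}\les\|m\|_{L^2}$.

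d) The estimate follows from \eqref{unit} and the Cauchy--Schwarz inequality. Functions with compactly supported Fourier transform are dense in $\ell^1H^s$. For such a function the local $H^s$ norms on unit cubes are summable. By the estimate, its expansion in a smooth partition of unity converges in $\ell^1H^s$.
\end{proof}

The weight which will control the coefficients of the equation is
\[
W_u(z)=\sum_\mu\mu^\sigma[u_\mu]_\mu(z).
\]
When $u$ depends on time, we take the supremum over $t$ in each term. Unless $u=0$, this is a temperate weight, because $\chi_{\mu,z}\les\langle z-z'\rangle^{d+1}\chi_{\mu,z'}$. Since $\sigma<s-1$,
\begin{equation}\label{WG}
\sup W_u+\|W_u\|_\Gamma\les\|u\|_{\CZ^s}.
\end{equation}

\begin{lemma}\label{Lpt}
Assume $W_u\le W\le1$. Then
\begin{gather}
|u_{\le\la}|\les W,\qquad |u-u_{\le\la}|\les\la^{-1}W,\qquad |\p^\alpha u_{\le\la}|\les\la^{|\alpha|-1}W\quad(|\alpha|\ge1),\label{pt1}\\
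\|\psi_zh(u_{\le\la})\|_{H^\sigma}+\|\psi_zh(u)\|_{H^\sigma}\les W(z),\label{pt2}\\
[u]_1+[\nabla u]_1\les W.\label{pt3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{bern}, $|\p^\alpha u_\mu(z)|\les\mu^{|\alpha|+d/2-\sigma}W(z)$. Since $\sigma>\frac d2+1$, summation gives \eqref{pt1}.

Let $\tilde\psi\in C_c^\infty$ be equal to $1$ on the support of $\psi$. By \eqref{bern} and interpolation between integer orders, $\|\tilde\psi_zu_\mu\|_{H^\sigma}\les\mu^\sigma[u_\mu]_\mu(z)$. Now $\psi_zh(u)=\psi_zh(\tilde\psi_zu)$ and $h(0)=0$, so \eqref{pt2} follows from the Moser estimate in $H^\sigma$.

Finally \eqref{pt3} follows from \eqref{bern} and $\chi_{1,z}\le\chi_{\mu,z}$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}

In this section we assume Theorems \ref{Tlin} and \ref{Tnl}.

\subsection{A regularized equation}

Let $J=S_{\le\nu}$ and consider
\begin{equation}\label{reg}
iu_t+G^{jk}\p_j\p_ku=J\NN(Ju),\qquad u(0)=Ju_0 .
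\end{equation}
We view this as an ordinary differential equation in the closed subspace of $\CH^s$ of functions with frequencies in $|\xi|\le2\nu$. There the norm is equivalent to $\|f\|_{L^2}+\|[f]_1\|_\Gamma$, with constants depending on $\nu$.

The expression $\NN(u)$ is a smooth function of $(u,\nabla u)$ plus the divergence of another one. The operators $J$ and $J\p_j$ are bounded in each norm $[\cdot]_1(z)$, uniformly in $z$. Hence the vector field is Lipschitz on bounded sets, and there is a $C^1$ solution for as long as its norm stays bounded.

The $\CZ^s$ norm of this solution on $[0,T]$ is continuous in $T$. Indeed, only finitely many frequencies occur, and between $T$ and $T'$ the function $\sup_t[u_\la(t)]_\la$ increases by at most $\int_T^{T'}[\p_tu_\la]_\la\,dt$.

\subsection{Uniform bounds and existence}

Assume that $\e=\|u\|_{\CZ^s}$ is positive and small on $[0,T]$, $T\le1$. Choose a constant multiple $W$ of $W_u$ with $W_{Ju}\le W$. By \eqref{WG} we can write $W=C_1\e w$ with $\|w\|_\Gamma\le1$.

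For $\la>4\nu$ we have $u_\la=0$. For $\la\le4\nu$, Theorem \ref{Tnl} applied to $Ju$ gives
\[
i\p_tu_\la+G^{jk}\p_j\p_ku_\la=(JP_j)\,h^{jk}\big((Ju)_{\le\la}\big)\,(JP_k)u_\la+Jf_\la .
\]
The operators $\la^{-1}JP_j$ are self-adjoint multipliers of scale $\la$. By \eqref{pt2}, the condition \eqref{Hsmall} holds with $C\e$ in place of $\e$.

We apply Theorem \ref{Tlin} with one of the following two choices of weights $\chi_\la$ and exponent $r$:
\[
\chi_\la=\chi_{\la,z}\ \text{ and }\ r=s-1,\qquad\text{or}\qquad\chi_\la=1\ \text{ and }\ r\in\{s,s'\}.
\]
Put $y_\la=\la^r\|u_\la\|_{X_\la}$ and $a_\la=\la^r\|S_\la u_0\|_{\chi_\la}$. Theorem \ref{Tnl} with $\rho=\chi_\la w^{-1/2}$, together with \eqref{chi}, yields
\[
\la^r\|Jf_\la\|_{Y_\la}\les\e\sum_\mu\min\Big(\frac\mu\la,\Big(\frac\mu\la\Big)^M\Big)\Big(\frac\la\mu\Big)^{r+\frac12}\max\Big(1,\frac\la\mu\Big)^{d+1}y_\mu .
\]
Since $r\ge\frac32$, for large $M$ the coefficient of $y_\mu$ is at most $e(\la,\mu)$. Therefore
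\[
y_\la\les a_\la+\e\sum_\mu e(\la,\mu)y_\mu .
\]

The envelope $c_\la=\sum_\mu e(\la,\mu)^{1/2}a_\mu$ satisfies $\sum_\mu e(\la,\mu)c_\mu\les c_\la$. Only finitely many $y_\la$ are nonzero, so $\sup_\la y_\la/c_\la$ is finite. For small $\e$ it follows that $y_\la\les c_\la$. In particular
\begin{equation}\label{env}
\la^r\sup_t\|u_\la(t)\|_{\chi_\la}\les\sum_\mu e(\la,\mu)^{1/2}\mu^r\|S_\mu u_0\|_{\chi_\mu}.
\end{equation}
With the first choice of weights, this is a pointwise inequality between functions of $z$. We take its $\Gamma$ norm and add \eqref{env} for $\chi_\la=1$, $r=s$. The result is
\begin{equation}\label{env2}
A_\la^T(u)\les\sum_\mu e(\la,\mu)^{1/2}A_\mu(u_0),\qquad\text{hence}\qquad\|u\|_{\CZ^s}\les\|u_0\|_{\CH^s}.
\end{equation}
If $\e_0$ is small, a continuity argument shows that the solution of \eqref{reg} exists on $[0,1]$ and satisfies \eqref{env} and \eqref{env2} there, uniformly in $\nu$.

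These solutions are bounded in $L^\infty H^s$, and their time derivatives are bounded in $L^\infty H^{s-2}$. A subsequence converges in $C([0,1];C^2_{loc})$, and weakly in $H^s$ at each time. The limit solves \eqref{E1}. By weak lower semicontinuity it satisfies \eqref{env}, and thus \eqref{env2}. The choice $r=s'$ gives the bound in $H^{s'}$.

\subsection{Differences}

Let $u,u'$ be two solutions, with $\e=\|u\|_{\CZ^s}+\|u'\|_{\CZ^s}$ small. We claim that $v=u-u'$ satisfies
\begin{equation}\label{lip}
\|v\|_{L^\infty L^2}\les\|v(0)\|_{L^2}.
\end{equation}
This gives the uniqueness statement.

Write $W=W_u+W_{u'}=C_1\e w$ with $\|w\|_\Gamma\le1$, take $\chi=1$, and put $H=h(u)$. By the mean value theorem,
\[
iv_t+G^{jk}\p_j\p_kv=-\dv(H\nabla v)+B\cdot\nabla v+cv ,
\]
where $B$ and $c$ are real-linear. Fix $0<\delta<\min(1,s-\frac d2-2)$. Lemma \ref{Lpt} and the Sobolev embedding give
\[
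|\nabla H|+|B|\les W,\qquad \|H\|_{C^2}+\|B\|_{C^{1,\delta}}+\|c\|_{L^\infty}\les\e .
\]

With $P_j=D_jS_{\le2\la}$, the function $v_\la$ solves the equation of Theorem \ref{Tlin} with
\[
f=S_\la(cv)+\sum_\mu R_{\la\mu},\qquad
R_{\la\mu}=-\dv S_{\le2\la}[S_\la,H]\nabla v_\mu+S_\la(B\cdot\nabla v_\mu).
\]

If $e(\la,\mu)>\frac18$, the commutator estimate \eqref{com2} below gives
\[
\|R_{\la\mu}\|_{w^{-1/2}}\les\e\la\|v_\mu\|_{w^{1/2}} .
\]
If $e(\la,\mu)\le\frac18$, only the frequencies $\gtrsim\max(\la,\mu)$ of $H$ and $B$ contribute. In this case
\[
\|R_{\la\mu}\|_{L^2}\les\e\Big(\frac{\la\mu}{\max(\la,\mu)^2}+\frac\mu{\max(\la,\mu)^{1+\delta}}\Big)\|v_\mu\|_{L^2}\les\e\,e(\la,\mu)^\delta\|v_\mu\|_{L^2}.
\]
In both cases $\|R_{\la\mu}\|_{Y_\la}\les\e\,e(\la,\mu)^\delta\|v_\mu\|_{X_\mu}$. We also have $\sum_\la\|S_\la(cv)\|^2_{L^2_{t,x}}\les\e^2\|v\|_{L^\infty L^2}^2$.

Theorem \ref{Tlin} and Schur's test now give
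\[
\sum_\la\|v_\la\|_{X_\la}^2\les\|v(0)\|_{L^2}^2+\e^2\sum_\la\|v_\la\|_{X_\la}^2 .
\]
The sum is finite because $v\in L^\infty H^s$, and \eqref{lip} follows.

\subsection{Continuity}

Let $u_0^n\to u_0$ in $\CH^s$ and put $v=u^n-u$. By \eqref{env2}, the sums $\sum_{\la>\nu}A^1_\la(u^n)^2$ tend to zero as $\nu\to\infty$, uniformly in $n$. So it is enough to show that $A_\la^1(v)\to0$ for each fixed $\la$.

By \eqref{lip} and interpolation, $v\to0$ in $L^\infty L^2\cap L^\infty C^1$. Both $F(u,\nabla u)$ and $h(u)\nabla u$ vanish to second order, so the equation and \eqref{pt3} imply
\begin{equation}\label{fixed}
[\p_tv_\la]_\la\les_\la[v_\la]_\la+(W_u+W_{u^n})\|v\|_{L^\infty C^1}.
\end{equation}
We apply Gronwall's inequality for each $z$ and then take the $\Gamma$ norm. This gives $A^1_\la(v)\to0$.

The estimate \eqref{fixed} with $u^n$ replaced by $0$ shows that each $u_\la$ is Lipschitz in time with values in $\CH^s$. By \eqref{env2}, $u\in C([0,1];\CH^s)$.

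\subsection{The equation \eqref{E2}}

Put $U=(u,\nabla u)$. By \eqref{young}, the $\CH^{s-1}$ and $\CZ^{s-1}$ norms of $U$ are equivalent to the $\CH^s$ and $\CZ^s$ norms of $u$. We have
\begin{align*}
g^{jk}\p_j\p_ku&=\p_j(g^{jk}\p_ku)-(\p_jg^{jk})\p_ku,\\
\p_l(g^{jk}\p_j\p_ku)&=\p_j(g^{jk}\p_k\p_lu)-(\p_jg^{jk})\p_k\p_lu+(\p_lg^{jk})\p_j\p_ku .
\end{align*}
Together with $\p_lF(U)=dF(U)\p_lU$, this shows that \eqref{E2} and its gradient form a system of type \eqref{E1} for $U$.

Since $J$ commutes with $\nabla$, the vector field of the regularized system \eqref{reg} maps the closed subspace of pairs $(u,\nabla u)$ into itself. Thus the solution constructed above with data $(u_0,\nabla u_0)$ has the form $(u,\nabla u)$, and $u$ solves \eqref{E2}. The other assertions follow from those for $U$. \qed

\section{Linear estimates}

\subsection{Basic estimates}

For every temperate weight $\rho$, Fubini's theorem gives
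\begin{equation}\label{fub}
\int\rho(z)^2\|\phi_zv\|_{L^2}^2\,dz\approx\|v\|_\rho^2 .
\end{equation}
The upper bound remains true if $\phi$ is replaced by $\nabla\phi$.

\begin{lemma}\label{Lcom}
If $P$ is a multiplier of scale $\la$, then for every $M$
\[
\int\rho(z)^2\big\|\langle\cdot-z\rangle^M[P,\phi_z]v\big\|_{L^2}^2\,dz\les\la^{-2}\|v\|_\rho^2 .
\]
\end{lemma}

\begin{proof}
The kernel of $[P,\phi_z]$ is that of $P$ multiplied by $\phi_z(y)-\phi_z(x)$. This factor is $O(|x-y|)$, and it vanishes unless $\langle x-z\rangle\les\langle x-y\rangle$. Hence, for every $M'$,
\[
|[P,\phi_z]v(x)|\les\la^{-1}\langle x-z\rangle^{-M'}(K_\la*|v|)(x).
\]
We square, integrate first in $z$, and use \eqref{young}.
\end{proof}

\begin{lemma}\label{Lwie}
If $q(\xi)$ is bounded and has Lipschitz constant $L$, then
\[
\|[q(D),f]\|_{L^2\to L^2}\les L\|f\|_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
The commutator of $q(D)$ with $e^{i\eta\cdot x}$ has norm at most $L|\eta|$. Since $\sigma>\frac d2+1$, we have $\int|\eta||\hat f(\eta)|\,d\eta\les\|f\|_{H^\sigma}$.
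\end{proof}

\subsection{The multiplier}

The next lemma is where the class $\Gamma$ enters.

\begin{lemma}\label{Lq}
Let $w$ be temperate with $\|w\|_\Gamma\le1$. There is a function $q:\R^d\times\mathbb S^{d-1}\to[0,1]$, smooth in $z$, such that for some $c>0$
\[
|\nabla_zq|\les1,\qquad |q(z,\theta)-q(z,\theta')|\le|\theta-\theta'|,\qquad \theta\cdot\nabla_zq(z,\theta)\le-cw(z).
\]
\end{lemma}

\begin{proof}
Define
\[
q_0(z,\theta)=\sup_\gamma\Big(\int_\gamma w\,d\ell-\kappa(\gamma)-|\theta-\theta_1(\gamma)|\Big).
\]
The supremum is over all paths which start at $z$, of any total curvature, and $\theta_1(\gamma)$ is the direction of the first edge.

By (P1), $\int_\gamma w\le1+\kappa(\gamma)$, so $q_0\le1$. Taking a segment in the direction $\theta$ shows that $q_0\ge0$. The function $q_0$ is lower semicontinuous, and it is $1$-Lipschitz in $\theta$.

Let $\gamma$ start at $z+r\theta$, with $r>0$, and place the segment $[z,z+r\theta]$ in front of it. The new path has initial direction $\theta$ and total curvature $\kappa(\gamma)+|\theta-\theta_1(\gamma)|$. Therefore
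\[
q_0(z,\theta)\ge\int_0^rw(z+r'\theta)\,dr'+q_0(z+r\theta,\theta).
\]
Let $q$ be the convolution of $q_0$ with $\phi^2$ in the variable $z$. The last inequality gives $\theta\cdot\nabla_zq\le-w*\phi^2\le-cw$. The other properties are immediate.
\end{proof}

\subsection{Proof of Theorem \ref{Tlin}}

With $q$ as in Lemma \ref{Lq}, put
\[
q_z(\xi)=1+\min\Big(1,\frac{|\xi|}\la\Big)\,q\Big(z,\frac{G\xi}{|G\xi|}\Big).
\]
Then $1\le q_z\le2$ and $|\nabla_zq_z|\les1$. The Lipschitz constant of $q_z$ in $\xi$ is $O(\la^{-1})$. Moreover $G\xi\cdot\nabla_zq_z\le0$ for all $\xi$, and
\begin{equation}\label{sign}
G\xi\cdot\nabla_zq_z(\xi)\le-c\la w(z)\qquad\text{if }|\xi|\ge\la/4 .
\end{equation}

Let $v^z=\phi_zv$ and define
\[
E(t)=\int\chi(z)^2\langle q_z(D)v^z,v^z\rangle\,dz,\qquad I(t)=\|v(t)\|^2_{\chi w^{1/2}} .
\]
By \eqref{fub}, $E\approx\|v\|_\chi^2$. We claim that, for $f=f_1+f_2$,
\begin{equation}\label{dE}
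E'\le-c\la I+C\e\la I+CE+C\|f_1\|_\chi E^{1/2}+C\|f_2\|_{\chi w^{-1/2}}I^{1/2}.
\end{equation}
For small $\e$, the theorem follows from \eqref{dE} by the inequalities of Young and Gronwall.

The source $f$ produces the last two terms in \eqref{dE}, by the Cauchy--Schwarz inequality and \eqref{fub}. Two other contributions to $E'$ remain.

\smallskip
\textbf{The constant coefficient term.}
Let $V(z,\xi)$ be the unitary Fourier transform of $v^z$. We have $\phi_z\nabla v=(\nabla_x+\nabla_z)v^z$. Hence the contribution of $G^{jk}\p_j\p_kv$ to $\p_t|V|^2$ is
\[
-2G\xi\cdot\nabla_z|V|^2-2\dv_z\Im\big(\bar V\,G\nabla_zV\big).
\]
After an integration by parts in $z$, its contribution to $E'$ is
\[
2\iint G\xi\cdot\nabla_z(\chi^2q_z)\,|V|^2\,d\xi\,dz+2\iint\nabla_z(\chi^2q_z)\cdot\Im\big(\bar V\,G\nabla_zV\big)\,d\xi\,dz .
\]

The second integral is $O(E)$, since $\nabla_zV$ is the Fourier transform of $-(\nabla\phi)_zv$. In the first integral, the part where the derivative falls on $\chi^2$ is bounded by
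\[
C\la^{-1}\|v\|_\chi\big(\|\nabla v\|_\chi+\|v\|_\chi\big)\les E,
\]
by \eqref{chi} and \eqref{bern}. By \eqref{sign}, the remaining part is at most
\[
-c\la\iint\chi^2w|V|^2\,d\xi\,dz+c\la\iint_{|\xi|<\la/4}\chi^2w|V|^2\,d\xi\,dz .
\]

The first term here is at most $-c\la I$, with a smaller $c$. The second is $O(E)$. This is clear for $\la=1$, since $w\les1$. For $\la\ge2$ the multiplier $P=\varphi(4D/\la)$ annihilates $v$, so
\[
\int_{|\xi|<\la/4}|V|^2\,d\xi\le\|[P,\phi_z]v\|_{L^2}^2,
\]
and we apply Lemma \ref{Lcom}.

\smallskip
\textbf{The metric term.}
We must show that
\begin{equation}\label{met}
\int\chi(z)^2\big|\Im\langle\phi_zP_jH^{jk}P_kv,\,q_z(D)v^z\rangle\big|\,dz\les\e\la I .
\end{equation}
By \eqref{Hsmall}, $|H(x)|\les\e w(x)\les\e w(z)\langle x-z\rangle^A$. Put
\[
r(z)=\sum_k\|\langle\cdot-z\rangle^A[\phi_z,P_k]v\|_{L^2}.
\]
Then, by Lemma \ref{Lcom},
\begin{equation}\label{rz}
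\|H[\phi_z,P_k]v\|_{L^2}\les\e w(z)r(z),\qquad \int\chi^2w\,r^2\,dz\les I .
\end{equation}

We decompose
\[
\phi_zP_jH^{jk}P_kv=[\phi_z,P_j]H^{jk}P_kv+P_jH^{jk}[\phi_z,P_k]v+P_jH^{jk}P_kv^z .
\]
For the first term we use the Cauchy--Schwarz inequality and Lemma \ref{Lcom} with $\rho=\chi w^{-1/2}$. Its contribution to \eqref{met} is
\[
\les\sum_k\|HP_kv\|_{\chi w^{-1/2}}\,I^{1/2}\les\e\la I .
\]
By \eqref{rz}, the second term contributes at most $C\e\la\int\chi^2w\,r\,\|v^z\|_{L^2}\,dz\les\e\la I$.

For the third term we use that $P_jH^{jk}P_k$ and $q_z(D)$ are self-adjoint, and that $q_z(D)$ commutes with $P_j$. This gives
\[
2\big|\Im\langle P_jH^{jk}P_kv^z,q_z(D)v^z\rangle\big|=\big|\langle[q_z(D),H^{jk}]P_kv^z,P_jv^z\rangle\big| .
\]
Split $H=\psi_zH+(1-\psi_z)H$. By Lemma \ref{Lwie} and \eqref{Hsmall}, the first part gives $O(\e\la w(z)\|v^z\|_{L^2}^2)$.

For the second part we expand the commutator and let $(1-\psi_z)H$ act on $P_kv^z$ or on $P_jv^z$. Since $(1-\psi_z)\phi_z=0$,
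\[
(1-\psi_z)P_kv^z=(1-\psi_z)[P_k,\phi_z]v .
\]
By \eqref{rz}, this part is $O(\e\la w(z)r(z)\|v^z\|_{L^2})$. Integrating against $\chi^2$ we obtain \eqref{met}, and with it \eqref{dE}. \qed

\section{Nonlinear estimates}

\subsection{Basic estimates}

\begin{lemma}\label{Ltay}
Let $W$ and $\rho$ be temperate.

a) If $|\nabla H|\les W$, then
\begin{equation}\label{com2}
\|[S_\la,H]f\|_\rho\les\la^{-1}\|Wf\|_\rho .
\end{equation}

b) Let $\mu\le\la/8$, and let $\hat f$ be supported in $|\xi|\le2\mu$. If $|\p^\alpha m|\les\mu^MW$ for $|\alpha|=M$, then
\begin{equation}\label{tay}
\|S_\la(mf)\|_\rho\les(\mu/\la)^M\|Wf\|_\rho .
\end{equation}
\end{lemma}

\begin{proof}
a) We have $|H(x)-H(y)|\les|x-y|\langle x-y\rangle^AW(y)$. Hence the commutator is pointwise $\les\la^{-1}K_\la*|Wf|$, and \eqref{young} applies.

b) Let $k$ be the kernel of $S_\la$. In $\int k(x-y)m(y)f(y)\,dy$ we expand $m(y)$ by Taylor's formula at $x$, to order $M-1$. The polynomial terms contribute nothing, because the symbol of $S_\la$ vanishes near the support of $\hat f$. The remainder is $O(\mu^M|x-y|^M\langle x-y\rangle^AW(y))$. We conclude again by \eqref{young}.
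\end{proof}

\subsection{Estimates on dyadic regions}

\begin{proof}[Proof of Theorem \ref{Tnl}]
All the sums below are finite. We put $\beta_\mu=\min(\mu/\la,(\mu/\la)^M)$.

We begin with $F$. For $U=(u,\nabla u)$ we have
\[
F(U)=\sum_\mu m_\mu U_\mu,\qquad m_\mu=\int_0^1dF(U_{\le\mu/2}+\tau U_\mu)\,d\tau .
\]
The coefficients $m_\mu$ are real-linear maps, which is harmless because conjugation preserves the frequency localization. Since $dF(0)=0$, \eqref{pt1} and the chain rule give $|\p^\alpha m_\mu|\les\mu^{|\alpha|}W$ for all $\alpha$.

We use \eqref{tay} for $\mu\le\la/8$, and the bound $|m_\mu|\les W$ for the other $\mu$. Together with \eqref{bern} this yields
\begin{equation}\label{Fest}
\|S_\la F(U)\|_\rho\les\sum_\mu\min(1,(\mu/\la)^M)\,\mu\,\|Wu_\mu\|_\rho\le\la\sum_\mu\beta_\mu\|Wu_\mu\|_\rho .
\end{equation}

Next let $H_\mu=h(u_{\le\mu})$. Telescoping gives
\[
h(u)\nabla u=\sum_\mu H_\mu\nabla u_\mu+\sum_\mu(H_\mu-H_{\mu/2})\nabla u_{\le\mu/2}.
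\]
Each term in the second sum has the form $n_\mu u_\mu$ with $|\p^\alpha n_\mu|\les\mu^{|\alpha|}W$. As before, $\|S_\la(n_\mu u_\mu)\|_\rho\les\beta_\mu\|Wu_\mu\|_\rho$.

For the first sum we claim that
\begin{equation}\label{Hest}
\|S_\la(H_\mu\nabla u_\mu)-H_\la S_\la\nabla u_\mu\|_\rho\les\beta_\mu\|Wu_\mu\|_\rho .
\end{equation}
By \eqref{pt1}, $|\p^\alpha H_\mu|\les\mu^{|\alpha|-1}W$ for $|\alpha|\ge1$.

If $\mu\le\la/8$, then $S_\la\nabla u_\mu=0$, and \eqref{Hest} is \eqref{tay} with $m=\mu H_\mu$ and $f=\mu^{-1}\nabla u_\mu$.

If $\mu>\la/8$, the expression in \eqref{Hest} equals
\[
[S_\la,H_\mu]\nabla u_\mu+(H_\mu-H_\la)S_\la\nabla u_\mu .
\]
By \eqref{pt1}, $|H_\mu-H_\la|\les\la^{-1}W$. With \eqref{com2} we get the bound $C(\mu/\la)\|Wu_\mu\|_\rho$, which proves \eqref{Hest}.

Summing over $\mu$,
\[
S_\la(h(u)\nabla u)=H_\la\nabla u_\la+R,\qquad \|R\|_\rho\les\sum_\mu\beta_\mu\|Wu_\mu\|_\rho .
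\]
We apply $-\dv S_{\le2\la}$ to this identity. The left side becomes $-S_\la\dv(h(u)\nabla u)$, the first term on the right becomes $P_jH_\la^{jk}P_ku_\la$, and the bound for $R$ is multiplied by $\la$. Together with \eqref{Fest}, this proves the theorem.
\end{proof}

\section{Non-existence of solutions}

In this section $j$ is fixed. If $u$ solves \eqref{Ej} on $[0,T]$ and $\|u\|_{L^\infty H^s}\le M$, then $u_t$ is bounded in $H^{s-2}$ in terms of $M$. In particular $\|u(t)\|_{H^s}\le M$ for every $t$. By interpolation, $u$ is H\"older continuous in time with values in $C^1(\R^d)$, with a constant depending only on $M$.

\subsection{Bending a ray}

\begin{lemma}\label{Lbend}
Let $b\in H^\infty$ be real and satisfy \eqref{bad}. For all $R,\Lambda,\delta>0$ there are a smooth unit speed curve $\gamma:[0,L]\to\{|x|>R\}$ and a real function $\Phi\in C_c^\infty$ such that
\[
\int_\gamma b\,dx_j\ge\Lambda,\qquad \|\Phi\|_{\ell^1H^s}\le\delta,\qquad \Phi\circ\gamma=0,\qquad \nabla\Phi\circ\gamma=-2\gamma''.
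\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. By (P2), the part of a path in $\Gamma$ where $|\theta_1\cdot x|\le R+1$ has length at most $4(R+1)$. The rest consists of at most two paths in $\{|x|\ge R+1\}$, and we split these by (P1). In view of \eqref{bad}, we find a path in $\{|x|\ge R+1\}$ of total curvature at most $\eta$ on which, after a choice of orientation, $\int b\,dx_j\ge\Lambda+1$.

Use orthonormal coordinates $(r,y)\in\R\times\R^{d-1}$ whose first axis is parallel to the first edge. The path is a graph $y=Y(r)$ over an interval. We extend $Y$ to $\R$ by prolonging its first and last edges. Then $|Y'|\les\eta$, and $Y''$ is a compactly supported measure of mass $O(\eta)$.

Let $\tilde Y$ be the convolution of $Y$ with an even mollifier supported in $[-1,1]$, and put $\kappa(r)=|Y''|([r-1,r+1])$. Then
\[
|\tilde Y-Y|+|\tilde Y'-Y'|\les\kappa,\qquad |\tilde Y^{(n)}|\les_n\kappa\quad(n\ge2),
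\]
and the suprema of $\kappa$ on the intervals $[n,n+1]$, $n\in\mathbb Z$, have sum $O(\eta)$.

Let $\gamma$ be the graph of $\tilde Y$ over the original interval, parametrized by arc length. Since $b$ and $\nabla b$ are bounded, the integral of $b\,dx_j$ changes by $O(\eta)$. For small $\eta$, the curve $\gamma$ therefore lies in $\{|x|>R\}$ and $\int_\gamma b\,dx_j\ge\Lambda$.

Let $\mathbf k(r)$ be the curvature vector of the graph of $\tilde Y$, and let $\mathbf k_y(r)$ be its $y$ component. Define
\[
\Phi(r,y)=-2\,\mathbf k_y(r)\cdot\big(y-\tilde Y(r)\big)\,\psi\big(0,y-\tilde Y(r)\big).
\]
This function vanishes on the graph. There the vectors $\nabla\Phi$ and $-2\mathbf k$ are both normal to the graph and have the same $y$ component, so they are equal.

Finally, $\Phi$ is supported within distance $2$ of the graph, and each of its derivatives is $O(\kappa(r))$. A partition of unity in $r$ and Lemma \ref{Lemb} d) give $\|\Phi\|_{\ell^1H^s}\les\eta$.
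\end{proof}

\subsection{Amplification along the ray}

For a smooth unit speed curve $\gamma:[0,L]\to\R^d$ and small $\hbar>0$, consider the wave packet
\[
\pi_\hbar(x)=\hbar^{s-d/4}\,\phi\big(\hbar^{-1/2}(x-\gamma(0))\big)\,e^{i\gamma'(0)\cdot x/\hbar}.
\]
It satisfies $\|\pi_\hbar\|_{C^1}\to0$ as $\hbar\to0$. By Lemma \ref{Lemb} d), $\|\pi_\hbar\|_{\ell^1H^s}\le C_0$, with $C_0$ independent of $\gamma$ and $\hbar$.

\begin{lemma}\label{Lamp}
Let $u_*\in H^\infty$ satisfy $\Re u_*\circ\gamma=0$ and $\nabla\Re u_*\circ\gamma=-2\gamma''$. Let $\delta,M>0$. Assume that for all small $\hbar$ the equation \eqref{Ej} has a solution on $[0,1/M]$ with data $u_*+\delta\pi_\hbar$ and $\|u\|_{L^\infty H^s}\le M$. Then
\[
\delta^2\exp\Big(\int_\gamma\Im u_*\,dx_j\Big)\le CM^2,
\]
where $C$ depends only on $d$ and $s$.
\end{lemma}

\begin{proof}
The terms $O(\cdot)$ and $o(1)$ below refer to $\hbar\to0$, with everything else fixed. We use the standard semiclassical calculus for symbols in $C_c^\infty$; see \cite[Chapters 4 and 5]{Zw}.

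Put $g=1+\Re u$ and $\beta=\nabla g+(\Im u)e_j$, where $e_j$ is the $j$-th coordinate vector. Define $g_*$ and $\beta_*$ in the same way from $u_*$. We rescale time by $t=\hbar\tau$, with $0\le\tau\le\tau_1=L/2$. On this interval,
\begin{equation}\label{froz}
\|g-g_*\|_{C^1}+\|\beta-\beta_*\|_{L^\infty}=o(1)
\end{equation}
uniformly in $\tau$, by the remarks at the start of the section.

\smallskip
\textbf{The equation at frequency $1/\hbar$.}
Let $S$ and $\tilde S$ be real multipliers in $\hbar D$, with fixed symbols in $C_c^\infty(\R^d\setminus0)$. We take the symbol of $S$ equal to $1$ for $\frac34\le|\xi|\le\frac54$ and supported in $\frac12\le|\xi|\le2$. We take that of $\tilde S$ equal to $1$ for $\frac14\le|\xi|\le4$. The function $v=\hbar^{-s}\tilde Su$ satisfies
\[
\|v\|_{L^2}+\|\hbar Dv\|_{L^2}\le CM .
\]

Consider the expressions
\[
S\big(g\,\Delta(1-\tilde S)u\big)\qquad\text{and}\qquad S\big(\Im u\;\p_j(1-\tilde S)u\big).
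\]
In both, only the frequencies $\gtrsim1/\hbar$ of the first factor contribute. These parts are $O(\hbar^s)$ in $L^2$, while the second factors are bounded in $L^\infty$. Therefore
\begin{equation}\label{veq}
S\p_\tau v=S\Big(-\frac i\hbar\,\hbar D\cdot g\,\hbar D+\beta\cdot\hbar D\Big)v+O_{L^2}(\hbar).
\end{equation}

\smallskip
\textbf{The test symbol.}
Let $p=g_*(x)|\xi|^2$. By hypothesis, $(x,\xi)=(\gamma(2\tau),\gamma'(2\tau))$ solves Hamilton's equations
\[
\dot x=2g_*\xi,\qquad \dot\xi=-|\xi|^2\nabla g_* .
\]
Along this trajectory $\xi\cdot\nabla g_*=0$, and so
\[
2\int_0^{\tau_1}\beta_*\cdot\xi\,d\tau=\int_\gamma\Im u_*\,dx_j=:\Lambda .
\]

Let $a(\tau,x,\xi)$ be the solution of
\[
\p_\tau a+\{p,a\}+2(\beta_*\cdot\xi)\,a=0,
\]
where $0\le a(0)\le1$ is smooth, equal to $1$ at $(\gamma(0),\gamma'(0))$, and supported near that point. If this support is small enough, then $a(\tau)$ is compactly supported in $\frac34<|\xi|<\frac54$ for $0\le\tau\le\tau_1$, and $|a(\tau_1)|\le2e^{-\Lambda}$.

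\smallskip
\textbf{Conclusion.}
Put $A(\tau)=S\,\mathrm{Op}^w_\hbar(a(\tau))\,S$. By \eqref{veq},
\[
\frac d{d\tau}\langle Av,v\rangle=\Big\langle\Big(\p_\tau A+\frac i\hbar[\hbar D\cdot g\,\hbar D,A]\Big)v,v\Big\rangle+2\Re\langle A\,\beta\cdot\hbar Dv,v\rangle+O(\hbar).
\]

We may replace $g$ and $\beta$ by $g_*$ and $\beta_*$ at the cost of $o(1)$. For $\beta$ this follows at once from \eqref{froz}. For $g$, note that the kernel of $A$ is $O(\hbar^{-d}\langle(x-y)/\hbar\rangle^{-d-2})$. Hence, in operator norm,
\[
\|[g-g_*,A]\|\les\hbar\|\nabla(g-g_*)\|_{L^\infty}=o(\hbar).
\]
We also have $\|[\hbar D,A]\|=O(\hbar)$ and $\|g-g_*\|_{L^\infty}=o(1)$, which proves the claim.

After the replacement the coefficients are smooth, and the principal symbol of the right side vanishes by the choice of $a$. Thus $\langle Av,v\rangle$ changes by $o(1)$ on $[0,\tau_1]$.

At $\tau=0$ we have $\hbar^{-s}\tilde Su_*\to0$ in $L^2$, and $\hbar^{-s}\pi_\hbar$ is a normalized coherent state at $(\gamma(0),\gamma'(0))$. So $\langle Av,v\rangle\to\delta^2$. At $\tau=\tau_1$ we have $\|A\|\le2e^{-\Lambda}+o(1)$. It follows that $\delta^2\le Ce^{-\Lambda}M^2$.
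\end{proof}

\subsection{Proof of Theorem \ref{Tneg}}

For an integer $M\ge1$, let $\mathcal A_M$ be the set of those $f\in\ell^1H^s$ for which \eqref{Ej} has a solution on $[0,1/M]$ with data $ib+f$ and $\|u\|_{L^\infty H^s}\le M$. The union of these sets contains every $f$ for which a local $H^s$ solution exists.

Each $\mathcal A_M$ is closed. Indeed, a sequence of such solutions has a subsequence which converges in $C([0,1/M];C^2_{loc})$, and the limit is a solution with the same bound. By Baire's theorem, it remains to show that $\mathcal A_M$ has empty interior.

Suppose it does not. By Lemma \ref{Lemb} d), $\mathcal A_M$ contains a closed ball of radius $(1+C_0)\delta$ centered at some $f_0\in C_c^\infty$. Choose $R$ so that $f_0$ is supported in $|x|<R$. Given $\Lambda$, take $\gamma$ and $\Phi$ from Lemma \ref{Lbend}. Then $f_0+\Phi+\delta\pi_\hbar\in\mathcal A_M$ for all small $\hbar$.

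Near $\gamma$, the function $u_*=ib+f_0+\Phi$ has real part $\Phi$ and imaginary part $b$. Lemma \ref{Lamp} gives $\delta^2e^\Lambda\le CM^2$, which is false for large $\Lambda$. \qed

\subsection{Proofs of Theorem \ref{Tiff} and Corollary \ref{Cline}}

\begin{proof}[Proof of Theorem \ref{Tiff}]
Assume (i). By Lemma \ref{Lemb} a) and c), the data in (ii) belong to $H^s$ and are $O(\e)$ in $\CH^{s-d}$. Since $s-d>\frac d2+2$, Theorem \ref{Tmain} gives a solution in $L^\infty([0,1];H^s)$.

Now assume that $\|\omega\|_\Gamma=\infty$, and put $b=\omega*\phi^2$. Then $b\gtrsim\omega$ and $|\p^\alpha b|\les_\alpha\omega$. Thus $b\in H^\infty$ and $\|\psi_zb\|_{H^s}\les\omega(z)$. For $\gamma\in\Gamma$, (P2) gives
\[
\int_\gamma b\,d\ell\le2\int_\gamma b\,\theta_1\cdot dx\le2\sum_j\Big|\int_\gamma b\,dx_j\Big| ,
\]
so \eqref{bad} holds for some $j$. We apply Theorem \ref{Tneg} to a small multiple of $b$. It shows that (ii) fails for the equation \eqref{Ej}.
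\end{proof}

\begin{proof}[Proof of Corollary \ref{Cline}]
Let $x_n=(4^n,2^n,0,\dots,0)$ and
\[
b=\sum_{n\ge10}\frac1n\,\psi_{x_n}\in H^\infty .
\]
The edge from $x_n$ to $x_{n+1}$ has slope $2^{-n}/3$, so the path through $x_{10},\dots,x_n$ belongs to $\Gamma$. On this path $\int b\,dx_1\gtrsim\sum_{k=10}^n1/k$. Hence \eqref{bad} holds with $j=1$.

For $i<k<l$, the point $x_k$ lies above the segment $[x_i,x_l]$ at the vertical distance
\[
(2^k-2^i)\,\frac{2^l-2^k}{2^l+2^i}\ge\frac{2^k}5 .
\]
The segment has slope less than $1$. It follows that no line meets three of the balls $B(x_n,4)$, $n\ge10$. The function $z\mapsto\|\psi_zb\|_{H^{s+d}}$ is bounded and supported in these balls, so its integrals over lines are bounded. It also belongs to $L^2$. By Lemma \ref{Lemb} c), $b\in\LH^s$.

For any $\e>0$, Theorem \ref{Tneg} provides $f$ with $\|f\|_{\ell^1H^s}\le\e$ such that the data $i\e b+f$ admit no local $H^s$ solution. By Lemma \ref{Lemb} a), these data are $O(\e)$ in $\LH^s$.
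\end{proof}

\end{document}
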